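# Mapping Spaces of Gray-Categories as Lax Functor Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Gohla's mapping space of two arbitrary Gray-categories is a full subcategory of the weak 3-category of functors and lax transformations, that is, of the internal hom for the Gray tensor product of $(3,3)$-categories. A larger resolution of the source gives the whole internal hom, and we determine when the original resolution suffices. The monoidal closed structure that Gohla proposed does not exist on his co-Kleisli category, but it does exist after localization. The proofs rest on a count of the cells of iterated path spaces and on a recognition theorem for functors that preserve cell attachments.

## 1. Introduction

Gray-categories model weak 3-categories [GPS], and Gray-groupoids model homotopy 3-types [La2]. With the moduli space of 3-connections in mind, Gohla [Go] associated to each Gray-category $H$ an internal Gray-category
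$$P_3H\rightrightarrows P_2H\rightrightarrows \overrightarrow H\rightrightarrows H$$
in the co-Kleisli category $\mathsf{GrayCat}_{Q^1}$ of pseudo maps. Mapping into it gives a Gray-category $[G,H]$ of pseudo maps, lax transformations, modifications and perturbations. This overcomes the failure of Crans' transformations [Cr] to compose. It does not tell us whether $[G,H]$ has the intended homotopy type. Gohla also expressed the hope that $[G,H]$ is the internal hom of a monoidal closed structure on $\mathsf{GrayCat}_{Q^1}$.

Bourke and Gurski [BG] ruled out a biclosed structure encoding weak transformations on $\mathsf{GrayCat}$ itself. Bourke and Lobbia [BL1] showed that $[G,H]$, and its full subcategory $\{G,H\}$ of strict functors, are internal homs of *skew* monoidal structures. The closest earlier work is their sequel [BL2, BL3], which treats the variant with pseudo-transformations. They prove that this variant is compatible with Lack's model structure and induces a symmetric monoidal closed structure on the homotopy category [BL3, Theorems 8.9 and 8.24].

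We treat the lax mapping space itself and identify what it computes. Let $NG$ be the $(3,3)$-category presented by $G$, and let $\mathrm{Fun}^{\mathrm{lax}}$ be the internal hom for the Gray tensor product of Campion [Cp]. Our main result, Theorem 5.5, provides **for all $G$ and $H$** a full sub-Gray-category and a natural equivalence
$$[G,H]\subseteq[\![G,H]\!],\qquad N[\![G,H]\!]\simeq \mathrm{Fun}^{\mathrm{lax}}(NG,NH).$$
Here $[\![G,H]\!]$ is obtained from the same internal Gray-category by resolving $G$ in all dimensions. So Gohla's hom 2-categories are always the correct ones, and only objects can be missing. For Gray-groupoids, $[G,H]$ models a union of components of the space of maps between the 3-types. We do not consider smooth structures.

Section 2 fixes the homotopy theory and the resolution. Section 3 proves the recognition theorem. We apply it to the path spaces in Section 4 and to the mapping space in Section 5.

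Section 6 determines the $G$ for which no objects are ever missing. If $G$ is a group and $H$ ranges over Gray-groupoids, this happens exactly when $G$ is free. Section 7 disproves the proposed monoidal closure. It also shows that the sharp lax skew structure of [BL1] induces a monoidal biclosed structure on the homotopy category, and identifies this with the Gray tensor product.

Several ideas come from elsewhere. Weak maps as maps out of a cofibrant replacement are due to Garner [Ga]. Campbell [Cb] works with coalgebras for the analogue of $Q^1$ in dimension two. Comparing tensor products on a dense subcategory follows [CM, Cp], and the walking equivalences of Section 3 are modelled on those of [HLOR].

## 2. Resolutions

We collect the homotopy theory that we need, and then extend Gohla's resolution of the 1-cells to a cofibrant replacement.

### 2.1. The model structure

Let $D_n$ be the $n$-globe, and let $s,t$ be the 0-source and 0-target of its top cell. Write $i_n\colon\partial D_n\to D_n$ for the boundary inclusion when $n\le3$. Let $i_4\colon D_3\sqcup_{\partial D_3}D_3\to D_3$ be the codiagonal, which imposes an equation between 3-cells. For $n\geq5$ let $i_n$ be an identity.

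By [La2], $\mathsf{GrayCat}$ has a combinatorial model structure with the following properties.

- The weak equivalences are the triequivalences, the $i_n$ generate the cofibrations, and all objects are fibrant.
- The fibrations are the local fibrations that induce isofibrations of homotopy categories.
- The underlying sesquicategory of a cofibrant object is free on a computad.

In particular, a cofibrant object has a free underlying category and no invertible 2-cells other than identities.

By [La1], the model structure on 2-categories is left proper. It is monoidal for the pseudo Gray product $\otimes_{\mathrm{ps}}$ and satisfies the monoid axiom. The comparison $A\otimes_{\mathrm{ps}}B\to A\times B$ is a biequivalence.

### 2.2. Weak 3-categories

Let $\mathcal C$ be the $\infty$-category of $(3,3)$-categories, obtained from sets by three steps of weak enrichment. Let $\Theta_3$ be Joyal's category of 3-dimensional pasting schemes, a full subcategory of $\mathsf{GrayCat}$. We use three known facts.

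**(F1)** There is a functor $N\colon\mathsf{GrayCat}\to\mathcal C$ exhibiting $\mathcal C$ as the localization at the triequivalences. On strict 3-categories it is the usual functor.

Indeed, let $V$ be a left proper tractable biclosed monoidal model category satisfying the monoid axiom. Then the localization of $V$-categories at the Dwyer–Kan equivalences is the $\infty$-category of $\infty$-categories enriched in the localization of $V$ [Ha, Theorem 5.8]. Apply this to $\mathsf{Cat}$ and then to $(2\mathsf{Cat},\otimes_{\mathrm{ps}})$, whose localization is cartesian by §2.1.

**(F2)** The $\infty$-category $\mathcal C$ is a reflective localization of presheaves on $\Theta_3$, and the globes generate it under colimits [Re, BS, Ha]. So restriction to $\Theta_3$ is fully faithful on cocontinuous functors out of $\mathcal C$. The functor $N$ is fully faithful on *gaunt* 3-categories, the strict ones whose invertible cells are identities.

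For $1\le k\le3$ let $S_k\in\Theta_3$ be the string of $k$-cells $a\xrightarrow{u}b\xrightarrow{v}c\xrightarrow{w}d$ between parallel $(k-1)$-cells. Rezk's completeness condition says that the colimit in $\mathcal C$ of
$$D_{k-1}\leftarrow D_k\xrightarrow{\,vu\,}S_k\xleftarrow{\,wv\,}D_k\to D_{k-1}\tag{2.1}$$
is $D_{k-1}$.

**(F3)** Let $\otimes$ be the lax Gray product of strict $\omega$-categories [St, AM]. On strong Steiner complexes, which include $\Theta_3$, it is the tensor product of chain complexes. Let $\tau A$ be the strict 3-category obtained from $A$ by identifying 3-cells joined by a 4-cell and discarding higher cells. The reflection of $A$ into $\mathcal C$ is $N\tau A$. By [Cp], $\mathcal C$ has a biclosed monoidal structure $\otimes$ for which $A\mapsto N\tau A$ is strong monoidal on strong Steiner complexes. In particular,
$$N\theta\otimes N\theta'\simeq N\tau(\theta\otimes\theta')$$
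naturally in $\theta,\theta'\in\Theta_3$. The $\infty$-groupoids form an exponential ideal.

We write $\mathrm{Fun}^{\mathrm{lax}}(X,-)$ and $\mathrm{Fun}^{\mathrm{oplax}}(X,-)$ for the right adjoints of $X\otimes-$ and $-\otimes X$ on $\mathcal C$.

### 2.3. Resolution in all dimensions

Recall from [Go, §2] the comonad $(Q^1,d,e)$. The underlying category of $Q^1G$ is free on the reflexive graph of $G$, and its higher cells are pulled back from $G$. So $e\colon Q^1G\to G$ is a trivial fibration. A pseudo map from $G$ to $H$ is a Gray-functor $Q^1G\to H$. It is strict exactly when its compositor 2-cells, which are invertible, are identities.

Let $\mathcal F$ be the category of Gray-categories with free underlying category, and of Gray-functors sending generating 1-cells to generators or identities. Each $G\in\mathcal F$ has a $Q^1$-coalgebra structure $k_G\colon G\to Q^1G$ [Go, §2]. It is natural on $\mathcal F$, and $k_{Q^1G}=d_G$.

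Regard the underlying category $(Q^1G)_1$ as a Gray-category. Apply the small object argument for $i_2,i_3,i_4$ to its inclusion into $Q^1G$:
$$(Q^1G)_1\longrightarrow QG\xrightarrow{\ r\ }Q^1G.$$
This defines a functor $Q\colon\mathsf{GrayCat}\to\mathcal F$ with cofibrant values. The natural map $r$ is a trivial fibration and is the identity on 0- and 1-cells. Put $q=er\colon QG\to G$.

**Lemma 2.1.** *A Gray-functor $F$ out of $QG$ factors through $r$ if and only if it sends every 3-cell lying over an identity to an identity. The factorization is unique.*

*Proof.* Necessity is clear. Uniqueness holds because $r$ is surjective on cells.

Two 2-cells with the same image under $r$ are parallel, and so are joined by a unique 3-cell over an identity. Hence $F$ identifies them. Two 3-cells with the same image form a square with two such connecting cells. The square commutes because $r$ is faithful on 3-cells, so $F$ identifies these too. Thus $F$ descends to a globular map. It preserves all operations because composable cells lift to composable cells. ∎

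## 3. Cellular Functors

In this section we show that a functor preserving cell attachments can be identified from its values on pasting schemes. Homotopy invariance is part of the conclusion.

**Definition 3.1.** Let $\mathcal D$ be a cocomplete $\infty$-category. A functor $T\colon\mathsf{GrayCat}\to\mathcal D$ is **cellular** if it preserves the following colimits of cofibrant objects: coproducts, pushouts in which one leg is a cofibration, and countable composites of cofibrations.

These are homotopy colimits. So $N$ is cellular, and so is $NL$ for any left adjoint $L$ that preserves cofibrations.

Throughout this section we fix a cellular $T$, a cocontinuous $\Phi\colon\mathcal C\to\mathcal D$, and a natural transformation
$$\nu\colon T|_{\Theta_3}\to\Phi N|_{\Theta_3}\quad\text{that is invertible at }D_0,\dots,D_3.\tag{3.1}$$
One example is $T=N$ with $\Phi$ and $\nu$ identities.

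### 3.1. Walking equivalences

By descending induction on $k=4,3,2,1$ we construct a cofibration $\partial D_k\to E_k$ and a map $r_k\colon E_k\to D_{k-1}$ whose composite is the fold map. The source inclusion $j_k\colon D_{k-1}\to\partial D_k\to E_k$ is then a cofibration with $r_kj_k=\mathrm{id}$. We start with $E_4=D_3$, the cofibration $i_4$, and $r_4=\mathrm{id}$.

Given $E_{k+1}$, form $Z_k$ from $S_k$ in two steps. First adjoin $k$-cells $x\colon a\to c$ and $y\colon b\to d$. Then attach two copies of $E_{k+1}$ along the parallel pairs $(vu,x)$ and $(wv,y)$. Thus $S_k\to Z_k$ is a pushout of $j_{k+1}\sqcup j_{k+1}$. The map $r_{k+1}$ gives a retraction $Z_k\to S_k$ with $x\mapsto vu$ and $y\mapsto wv$.

Let $E_k$ be the colimit of
$$D_{k-1}\leftarrow D_k\xrightarrow{\,x\,}Z_k\xleftarrow{\,y\,}D_k\to D_{k-1}.\tag{3.2}$$
It consists of parallel $(k-1)$-cells $b,c$, of $k$-cells $v\colon b\to c$ and $u,w\colon c\to b$, and of copies of $E_{k+1}$ attached along $(vu,\mathrm{id})$ and $(wv,\mathrm{id})$. The pair $(b,c)$ is the required cofibration, and $Z_k\to S_k\to D_{k-1}$ induces $r_k$.

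By descending induction, every equivalence $k$-cell of a Gray-category is the image of $v$ under some map out of $E_k$.

**Lemma 3.2.** *The functor $T$ inverts $j_1,j_2,j_3$.*

*Proof.* The map $j_4$ is an identity. Suppose that $T$ inverts $j_{k+1}$. Then it inverts $S_k\to Z_k$, and hence also the retraction.

The map $x\colon D_k\to Z_k$ is a cofibration, since $x$ is a generator whose source and target are distinct generators. The same holds for $y$ after $x$ has been collapsed. So $T$ preserves the colimit (3.2). The retraction therefore identifies $TE_k$ with the colimit of $T$ applied to (2.1).

Now $S_k=D_k\sqcup_{D_{k-1}}D_k\sqcup_{D_{k-1}}D_k$ in $\mathsf{GrayCat}$, because no two non-identity 2-cells are horizontally composable. Hence $\nu$ is invertible at $S_k$. The diagram (2.1) and its cocone to $D_{k-1}$ lie in $\Theta_3$, and $\Phi N$ takes this cocone to a colimit by (F2). So $T$ does too. Thus $T$ inverts $r_k$, and therefore $j_k$. ∎

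**Lemma 3.3.** *The maps $j_1,j_2,j_3$ generate the trivial cofibrations.*

*Proof.* They are trivial cofibrations by Lemma 3.2 for $T=N$. By the small object argument and the retract argument, it remains to show that a triequivalence $p\colon H\to K$ with the right lifting property for the $j_k$ is a trivial fibration.

The map $p$ is bijective on 3-cells with given boundary. Let $z$ be a $(k-1)$-cell of $K$, with $1\le k\le3$, whose boundary has been lifted to $H$. There are a cell $z'$ with that boundary and an equivalence $pz'\to z$. Extend the equivalence to $E_k\to K$ and lift it, starting at $z'$. The image of $c$ is the required lift of $z$. ∎

### 3.2. Recognition

**Theorem 3.4.** *Given (3.1), there is an equivalence $TX\simeq\Phi NX$, natural in cofibrant $X$. For $\theta\in\Theta_3$ and $X=Q\theta$ it is the composite*
$$TQ\theta\to T\theta\xrightarrow{\nu}\Phi N\theta\simeq\Phi NQ\theta .$$
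*In particular this composite is invertible.*

*Proof.* By Lemmas 3.2 and 3.3, $T$ inverts trivial cofibrations between cofibrant objects. By Ken Brown's lemma it inverts all triequivalences between them. So on cofibrant objects $T\simeq\overline TN$ for a functor $\overline T\colon\mathcal C\to\mathcal D$.

Every family of objects in $\mathcal C$ is represented by cofibrant objects, and every span by cofibrations between cofibrant objects. Hence $\overline T$ preserves coproducts and pushouts, and is cocontinuous.

The maps $\overline TN\theta\simeq TQ\theta\to T\theta\to\Phi N\theta$ are natural in $\theta$. By (F2) they extend uniquely to a transformation $\overline T\to\Phi$. It is invertible at the globes, since these are cofibrant. The globes generate $\mathcal C$, so it is invertible everywhere. ∎

If $T=NL$ with $L$ a left adjoint preserving cofibrations, it follows that $L$ is left Quillen.

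## 4. Path Spaces

We now identify the terms of Gohla's internal Gray-category. Put $P_0H=H$ and $P_1H=\overrightarrow H$. Put $\partial P_0H=1$ and $\partial P_{k+1}H=P_kH\times_{\partial P_kH}P_kH$. The higher terms of [Go, §5] consist of the paths with degenerate side faces:
$$P_{k+1}H=\overrightarrow{P_kH}\times_{\overrightarrow{\partial P_kH}}\partial P_kH\qquad(k=1,2).\tag{4.1}$$
The objects of $P_kH$ are the $k$-cells of $H$. For bookkeeping put $P_4=P_3$, mapping to $\partial P_4$ by the diagonal.

We use the main theorem of [Go, §5]: the tower $P_\bullet H$ is an internal Gray-category in $\mathsf{GrayCat}_{Q^1}$, with strict faces and degeneracies, and is natural in Gray-functors.

### 4.1. Cells

The functors $P_k$ and $\partial P_k$ preserve limits and filtered colimits. So they have left adjoints, related by maps $\lambda_k\colon\partial L_k\to L_k$. For $f\colon A\to B$ write
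$$\hat\lambda_k(f)\colon L_kA\sqcup_{\partial L_kA}\partial L_kB\to L_kB .$$
This operation preserves pushouts, composites and retracts of maps, in the usual sense of pushout products. The objects of $L_kD_n$ are pairs consisting of an object of $D_n$ and an object of $D_k$.

**Lemma 4.1.** *For $0\le k,n\le4$, the map $\hat\lambda_k(i_n)$ is a pushout of $i_{n+k}$. If $k,n\ge1$ and $k+n\le4$, the attached cell or equation has 0-source $(s,s)$ and 0-target $(t,t)$.*

*Consequently each $\hat\lambda_k$ and each $L_k$ preserves cofibrations.*

*Proof.* The case $k=0$ is trivial. Let $k=1$. By [Go, §3], an $n$-cell of $\overrightarrow H$ consists of its boundary, its two images in $H$, and one further datum. We write $\#_0$ as juxtaposition.

| $n$ | images in $H$ | further datum |
|---|---|---|
| 0 | two objects | a 1-cell $f$ between them |
| 1 | $g_0,g_1$ | a 2-cell $g_2\colon g_1f\Rightarrow f'g_0$ |
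| 2 | $\alpha_1,\alpha_2$ | a 3-cell $\alpha_3\colon(f'\alpha_1)\#_1g_2\Rrightarrow h_2\#_1(\alpha_2f)$ |
| 3 | $\Gamma_1,\Gamma_2$ | the equation $\beta_3\#_2((f'\Gamma_1)\#_1g_2)=(h_2\#_1(\Gamma_2f))\#_2\alpha_3$ |

In each row the boundary of the datum is a composite of the data already given, running from the initial corner to the final one. This is the assertion for $n\le3$. Parallel 3-cells with the same images are equal, so $\hat\lambda_1(i_4)$ is invertible.

By (4.1), $L_{k+1}G$ is the pushout of $L_kL_1G\leftarrow\partial L_kL_1G\to\partial L_kG$. So $\lambda_{k+1}(G)$ is, naturally in $G$, a pushout of $\hat\lambda_k(\lambda_1(G))$. Commuting pushouts, we find that $\hat\lambda_{k+1}(f)$ is a pushout of $\hat\lambda_k\hat\lambda_1(f)$. Both assertions follow by induction for $k=2,3$.

Finally, $\hat\lambda_4(f)$ is the codiagonal of $\hat\lambda_3(f)$. The codiagonal of $i_3$ is $i_4$, and that of $i_m$ is invertible for $m\geq 4$.

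The last sentence of the lemma follows, since $\partial L_k\to L_k$ and $\emptyset\to\partial L_k$ are composites of pushouts of the $\lambda_l$. ∎

### 4.2. Strict targets

Let $K$ be a strict 3-category and $A$ a strict $\omega$-category. Write $K^A$ and $\mathrm{Lax}(A,K)$ for the values at $K$ of the right adjoints of $-\otimes A$ and $A\otimes-$. Both are strict 3-categories [AM, Appendix A]. Write $G^{\mathrm{st}}$ for the reflection of a Gray-category into strict 3-categories.

**Lemma 4.2.** *For strict $K$ there are natural isomorphisms $P_kK\cong K^{D_k}$, for $k\le3$, compatible with faces and degeneracies. Gohla's compositions and whiskerings on $P_\bullet K$ are strict, and are induced by the usual cocompositions of globes.*

*Proof.* Let $\epsilon$ be the arrow of $D_1$. Comparing the table with the formula
$$\partial(z\otimes\epsilon)=\partial z\otimes\epsilon+(-1)^{|z|}(z\otimes t-z\otimes s)$$
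shows that the $n$-cells of $\overrightarrow K$ are the maps $D_n\otimes D_1\to K$.

Consider Gohla's formulas for the operations of $\overrightarrow K$ and for the composite of paths $m$ [Go, §§3–4]. Once the interchangers are deleted, each formula gives the new top component as a pasting in which each top-dimensional input occurs once. The standard operations have the same property. A cell of a Steiner complex is determined by its boundary and its top chain [St]. By induction on dimension, therefore, $\overrightarrow K\cong K^{D_1}$, and $m$ is induced by $D_1\to D_1\sqcup_{D_0}D_1$. The compositor of $m$ is a whiskered interchanger, so it is trivial.

We have $(K^A)^{D_1}=K^{D_1\otimes A}$ and $D_{k+1}\cong(D_1\otimes D_k)\sqcup_{D_1\otimes\partial D_k}\partial D_k$. So (4.1) gives $P_kK\cong K^{D_k}$.

Every remaining composition or whiskering with values in $P_{k+1}K$ is defined in [Go, §5] as a restriction, along inclusions and degeneracies, of one of two maps: the map $m$ for $P_kK$, or the path functor applied to an earlier operation. Inductively, it is strict and is induced by a map $D_1\otimes D_k\to\theta$, where $\theta$ is the pasting scheme of its arguments. Evaluating on objects at $K=\theta$ shows that this map factors through $D_{k+1}$.

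The boundary of the resulting $(k+1)$-cell of $\theta$ is prescribed by the source and target axioms. Parallel top-dimensional cells of $\theta$ are equal. So this cell is the usual cocomposition. ∎

By adjunction, $(L_kG)^{\mathrm{st}}\cong\tau(G^{\mathrm{st}}\otimes D_k)$, naturally in $G$.

### 4.3. The homotopy type of the path spaces

**Lemma 4.3.** *For $n,k\le3$, the map $L_kD_n\to\tau(D_n\otimes D_k)$ is a triequivalence.*

*Proof.* If $n=0$ or $k=0$ it is an isomorphism. Otherwise put $Z=L_kD_n$. Let $Z_0$ be the Gray-category freely generated by a square whose four sides are $D_n,D_k,D_k,D_n$. Its long hom, from $(s,s)$ to $(t,t)$, is the coproduct of two copies of $D_{n-1}\otimes_{\mathrm{ps}}D_{k-1}$.

The map $Z_0\to Z$ is a composite of pushouts of maps $\hat\lambda_l(i_m)$ with $l,m\ge1$. By Lemma 4.1 it attaches cells and equations only between $(s,s)$ and $(t,t)$. These cells compose horizontally with nothing but identities. Hence only the long hom changes, and it changes by a cofibration of 2-categories.

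The only interchangers in $Z$ that can be non-trivial come from the two copies of $D_{n-1}\otimes_{\mathrm{ps}}D_{k-1}$. So $Z^{\mathrm{st}}$ is obtained from $Z$ by pushing out the long hom along two copies of the biequivalence
$$D_{n-1}\otimes_{\mathrm{ps}}D_{k-1}\to D_{n-1}\times D_{k-1}.$$
By left properness for 2-categories, $Z\to Z^{\mathrm{st}}$ is a biequivalence on each hom. It is also bijective on objects. ∎

**Theorem 4.4.** *For $k\le3$ the functor $L_k$ is left Quillen, and $NL_kG\simeq NG\otimes ND_k$ naturally in cofibrant $G$. Hence*
$$NP_kH\simeq\mathrm{Fun}^{\mathrm{oplax}}(ND_k,NH).$$

*Proof.* The functor $NL_k$ is cellular by Lemma 4.1. By Lemma 4.3, the natural map $NL_k\theta\to N\tau(\theta\otimes D_k)\simeq N\theta\otimes ND_k$ is invertible at globes. Apply Theorem 3.4 and pass to right adjoints. ∎

## 5. The Internal Hom Functor

We first evaluate the internal Gray-category on arbitrary objects of $\mathcal F$.

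For $G\in\mathcal F$, let a pseudo map $\varphi\colon Q^1H\to K$ act on Gray-functors $F\colon G\to H$ by $F\mapsto\varphi\circ Q^1F\circ k_G$. By the coalgebra axioms, this extends $\mathsf{GrayCat}(G,-)$ to a functor on $\mathsf{GrayCat}_{Q^1}$. The extension preserves limits of strict diagrams, so it takes $P_\bullet H$ to a Gray-category.

**Definition 5.1.** Let $\langle G,H\rangle$ be this Gray-category. Its $k$-cells are the Gray-functors $G\to P_kH$. It is functorial in $G\in\mathcal F$ and $H\in\mathsf{GrayCat}$. Gohla's mapping space is $[G,H]=\langle Q^1G,H\rangle$. We define the **enlarged mapping space**
$$[\![G,H]\!]=\langle QG,H\rangle .$$

The functor $\langle G,-\rangle$ is accessible and preserves limits. So it has a left adjoint $G\boxtimes-$, with $G\boxtimes D_k=L_kG$ and $G\boxtimes i_k=\lambda_k(G)$.

**Lemma 5.2.** *If $G\in\mathcal F$ is cofibrant, then $G\boxtimes-$ preserves cofibrations. For all $G\in\mathcal F$ and all $X$ there is a natural isomorphism $(G\boxtimes X)^{\mathrm{st}}\cong\tau(G^{\mathrm{st}}\otimes X^{\mathrm{st}})$.*

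*Proof.* The first claim is Lemma 4.1 applied to $\emptyset\to G$.

Let $K$ be strict. By Lemma 4.2, $\langle G,K\rangle$ and $\mathrm{Lax}(G^{\mathrm{st}},K)$ have the same cells, compositions and whiskerings. An interchanger in $\langle G,K\rangle$ is therefore a map $G\to P_3K$ with equal source and target. Its values on objects are interchangers of $K$, and so are identities. By Lemma 4.1, a map into $P_3K$ is determined by its boundary and its values on objects. So the interchanger is an identity.

Thus $\langle G,K\rangle\cong\mathrm{Lax}(G^{\mathrm{st}},K)$, and the second claim follows by adjunction. ∎

**Lemma 5.3.** *There is an equivalence $N(QG\boxtimes X)\simeq NG\otimes NX$, natural in $G\in\mathsf{GrayCat}$ and in cofibrant $X$. For $X=D_0$ it is $Nq$. The functor $QG\boxtimes-$ is left Quillen.*

*Proof.* Let $\mathcal E\subseteq\mathrm{Fun}(\mathsf{GrayCat},\mathcal C)$ consist of the functors $\Psi N$ with $\Psi$ cocontinuous. It is closed under colimits and retracts. By (F1) and (F2), restriction to $\Theta_3$ is fully faithful on $\mathcal E$.

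Put $T(X)=N(Q(-)\boxtimes X)$. By Lemma 5.2, $T$ is cellular. By Theorem 4.4, $T(D_k)=NL_kQ$ lies in $\mathcal E$. Every cofibrant $X$ is a retract of a cell complex, so $T(X)\in\mathcal E$.

Let $T'(X)\in\mathrm{Fun}(\Theta_3,\mathcal C)$ be the restriction of $T(X)$. Lemma 5.2 gives maps
$$N(Q\theta\boxtimes\theta')\to N\tau\big((Q\theta)^{\mathrm{st}}\otimes\theta'\big)\to N\tau(\theta\otimes\theta')\simeq N\theta\otimes N\theta',$$
natural in $\theta,\theta'\in\Theta_3$. For $\theta'=D_k$ this is the composite $NL_kQ\theta\to NL_k\theta\to N\theta\otimes ND_k$. It is invertible by the last assertion of Theorem 3.4, as applied in Theorem 4.4.

So Theorem 3.4 applies to $T'$, with $\Phi(Y)=N(-)\otimes Y$. It gives a natural equivalence between the restrictions of $T(X)$ and $N(-)\otimes NX$ to $\Theta_3$. Both functors lie in $\mathcal E$, so the equivalence extends uniquely.

For $X=D_0$ it is $Nq$ on $\Theta_3$, and hence everywhere. The last assertion follows from Lemma 3.3. ∎

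**Lemma 5.4.** *The map $r^*\colon[G,H]\to[\![G,H]\!]$ is an isomorphism onto a full sub-Gray-category.*

*Proof.* It is injective on cells by Lemma 2.1.

The map $\overrightarrow H\to H\times H$ reflects identity 3-cells. Indeed, if $\Gamma_1$ and $\Gamma_2$ are identities, then the last row of the table reads $\beta_3=\alpha_3$, so the source and target of the 3-cell coincide. Since $P_{k+1}H\subseteq\overrightarrow{P_kH}$, each map $P_{k+1}H\to P_kH\times P_kH$ also reflects identity 3-cells.

By Lemma 2.1, a map $QG\to P_{k+1}H$ therefore factors through $r$ as soon as its source and target do. Induction on $k$ finishes the proof. ∎

We can now prove the main result.

**Theorem 5.5.** *For all Gray-categories $G$ and $H$ there is a natural equivalence*
$$N[\![G,H]\!]\simeq\mathrm{Fun}^{\mathrm{lax}}(NG,NH).$$
*It sends an object $F\colon QG\to H$ to $NF\circ(Nq)^{-1}$, and it restricts to fully faithful functors*
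$$N\{G,H\}\hookrightarrow N[G,H]\hookrightarrow\mathrm{Fun}^{\mathrm{lax}}(NG,NH).$$
*Their essential images consist of the functors represented by Gray-functors and by pseudo maps, respectively. If $G$ is cofibrant, both are equivalences.*

*Proof.* For cofibrant $X$, Lemma 5.3 gives a map
$$\mathsf{GrayCat}(X,[\![G,H]\!])=\mathsf{GrayCat}(QG\boxtimes X,H)\to\mathrm{Map}\big(NX,\mathrm{Fun}^{\mathrm{lax}}(NG,NH)\big).$$
Precomposing with $QX\to X$, we obtain such a map for every $X$, natural in $X$, $G$ and $H$. By the Yoneda lemma it comes from a natural map $N[\![G,H]\!]\to\mathrm{Fun}^{\mathrm{lax}}(NG,NH)$.

Fix $G$. A Quillen adjunction induces an adjunction of localizations [Ci, §7.5], and every $H$ is fibrant. Our map is the mate of the equivalence of left adjoints in Lemma 5.3, so it is invertible. The case $X=D_0$ gives its effect on objects.

The assertions about $[G,H]$ and its full subcategory $\{G,H\}$ follow from Lemma 5.4. If $G$ is cofibrant, every map $NG\to NH$ is represented by a Gray-functor. ∎

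**Corollary 5.6.** *If $H$ is a Gray-groupoid, then $N[\![G,H]\!]$ is the space $\mathrm{Map}(NG,NH)$, and $N[G,H]$ is a union of its components. In particular $[G,H]$ has the correct $\pi_1,\pi_2,\pi_3$ at every base point.*

*Proof.* By (F3), $\mathrm{Fun}^{\mathrm{lax}}(NG,NH)$ is an $\infty$-groupoid, and so equals its space of objects. ∎

## 6. The Missing Functors

Call $[G,H]$ or $\{G,H\}$ **exhaustive** if its embedding in Theorem 5.5 is an equivalence. We show that this can fail, so the enlargement is needed.

**Theorem 6.1.** *For a Gray-category $G$ the following are equivalent.*

1. *$[G,H]$ is exhaustive for every $H$.*
2. *$\{G,H\}$ is exhaustive for every $H$.*
3. *There is a Gray-functor $\sigma\colon G\to QG$ with $N(q\sigma)\simeq\mathrm{id}$.*

*Proof.* Clearly (2) implies (1).

Assume (1) and take $H=QG$. Then $(Nq)^{-1}$ is represented by a pseudo map. Its compositors are invertible 2-cells of a cofibrant Gray-category, so they are identities. The pseudo map is thus strict, which gives (3).

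Assume (3). Every map $NG\to NH$ is $NF\circ(Nq)^{-1}$ for some $F\colon QG\to H$. It is then represented by $F\sigma$, which gives (2). ∎

Gauge theory uses only groupoid targets, and for these the answer is different. We regard a group as a Gray-category with one object and only identity 2- and 3-cells.

**Theorem 6.2.** *Let $\pi$ be a group. Then $[\pi,H]$ is exhaustive for every Gray-groupoid $H$ if and only if $\pi$ is free.*

*Proof.* Suppose that $\pi$ is free, so that $N\pi=B\pi$ is a wedge of circles. A map to $NH$ is determined up to homotopy by an object and one homotopy class of loops for each generator. Choose 1-cells representing these loops. They are strictly invertible, so they define a Gray-functor $\pi\to H$.

Suppose that $\pi$ is not free. By the Stallings–Swan theorem [Sta, Sw], its cohomological dimension is at least 2.

Let $M$ and $A$ be $\pi$-modules, and let $b\colon M\times M\to A$ be equivariant and bilinear. Define a one-object Gray-groupoid $H$ as follows.

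- The 1-cells form $\pi$, and all higher cells are endomorphisms.
- The 2-cells on each 1-cell form $M$, and the 3-cells on each 2-cell form $A$.
- Left whiskering by a 1-cell is the module action. All other whiskerings leave labels unchanged.
- The interchanger of a 2-cell $m$ on $g$ with a 2-cell $n$ on $h$, over $gh$, is $b(m,gn)$.

The Gray axioms reduce to bilinearity and equivariance. The space $NH$ has homotopy groups $\pi,M,A$, and the projection to $B\pi$ has an evident section $\sigma_0$. Every Gray-functor $\pi\to H$ has the form $\sigma_0\phi$ for an endomorphism $\phi$ of $\pi$.

*Dimension at least 3.* Take $M=0$, and choose $A$ with a non-zero class $x\in H^3(\pi;A)$. All pseudo maps $\pi\to H$ are strict. The fibration $NH\to B\pi$ has fibre $K(A,3)$ and a section. So it carries a tautological class $\iota$ with $\sigma_0^*\iota=0$, and it has a section $\sigma$ with $\sigma^*\iota=x$. Every $\sigma_0\phi$ pulls $\iota$ back to zero, so none of them is homotopic to $\sigma$.

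*Dimension 2.* Since $H^3(\pi;-)=0$, the functor $H^2(\pi;-)$ preserves surjections. So there is a free $\mathbb Z\pi$-module $M$ with a non-zero class $x\in H^2(\pi;M)$. Put $A=M\otimes_{\mathbb Z}M$, with $b$ the universal bilinear map.

All interchangers in $Q^1\pi$ are identities. Hence each compositor $m$ of a pseudo map $\pi\to H$ satisfies $m\otimes gm=0$ for some $g\in\pi$. As $M$ is free abelian, $m=0$. So again all pseudo maps are strict.

The second Postnikov stage of $NH$ carries a tautological class $\iota$ with coefficients in $M$ and with $\sigma_0^*\iota=0$. It has a section pulling $\iota$ back to $x$. The obstruction to lifting this section to $NH$ lies in $H^4(\pi;A)=0$. As before, the lift is not homotopic to any $\sigma_0\phi$. ∎

## 7. Monoidal Closure

Bourke and Lobbia remark in the introduction of [BL1] that a representing tensor product on a category of weak maps is unlikely to exist. For Gohla's proposal this is already visible on two arrows.

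**Theorem 7.1.** *No monoidal closed structure on $\mathsf{GrayCat}_{Q^1}$ has internal hom $[-,-]$. More precisely, there is no $Z$ with bijections*
$$\mathsf{GrayCat}_{Q^1}(Z,H)\cong\mathsf{GrayCat}_{Q^1}(D_1,[D_1,H])$$
*natural in Gray-functors out of $H$.*

*Proof.* Since $Q^1D_1=D_1$, the right side is the set of 1-cells of $\overrightarrow H$. So the Yoneda lemma gives $Q^1Z\cong L_1D_1$, the lax square.

The indecomposable 1-cells of $Q^1Z$ are the non-identity 1-cells of $Z$. Two consecutive sides of the square therefore come from 1-cells of $Z$. Their composite in $Z$ gives an indecomposable diagonal in the square. There is no such 1-cell. ∎

**Remark 7.2.** The unit and counit of the co-Kleisli adjunction are weak equivalences, where a pseudo map counts as one if $Q^1G\to H$ is a triequivalence. So $\mathsf{GrayCat}_{Q^1}$ also localizes to $\mathcal C$. By Theorem 5.5 the proposal becomes true there: the derived mapping space is an internal hom of the biclosed Gray tensor product.

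By [BL1], there is a closed skew monoidal structure $\otimes^\sharp_l$ on $\mathsf{GrayCat}$, with unit $1$, for which $-\otimes^\sharp_lB$ is left adjoint to $\{B,-\}$. Its constraints are not required to be invertible. We obtain the lax counterpart of [BL3, Theorem 8.24], together with an identification of the resulting structure.

**Theorem 7.3.** *For cofibrant $B$, the functor $-\otimes_l^\sharp B$ is left Quillen. For cofibrant $A$ and $B$ there is a natural equivalence*
$$N(A\otimes_l^\sharp B)\simeq NB\otimes NA .$$
*The associativity and unit constraints of $\otimes_l^\sharp$ are triequivalences on cofibrant objects. The induced structure on the homotopy category is the reverse of the Gray monoidal structure, and in particular is monoidal biclosed.*

*Proof.* Lift $k_B$ along $r$ to a map $\tilde k\colon B\to QB$. It lies in $\mathcal F$ and satisfies $q\tilde k=\mathrm{id}$.

The map $\tilde k\boxtimes X$ is a triequivalence for $X=D_k$ by Theorem 4.4. By Lemma 5.2 and induction on cells, it is one for all cofibrant $X$. So $B\boxtimes-$ is left Quillen, and the mate $\tilde k^*\colon[\![B,H]\!]\to\langle B,H\rangle$ is a triequivalence. By Theorem 5.5, its restriction $\{B,H\}\to\langle B,H\rangle$ is a triequivalence. This restriction is also bijective on objects.

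Let $p$ be a fibration. Then $\{B,p\}$ is a local fibration, being a restriction of $[\![B,p]\!]$ to full subcategories. On homotopy categories it is isomorphic to the isofibration induced by $\langle B,p\rangle$. So $\{B,p\}$ is a fibration. It is a triequivalence if $p$ is, by Theorem 5.5. Thus $\{B,-\}$ is right Quillen.

The inclusion $\{B,H\}\subseteq[\![B,H]\!]$ is a natural triequivalence between right Quillen functors. So its mate $QB\boxtimes A\to A\otimes_l^\sharp B$ is a triequivalence for cofibrant $A$. Lemma 5.3 now gives the displayed equivalence.

The constraints therefore descend to natural transformations of functors on $\mathcal C^3$ and on $\mathcal C$. Composing them with the inverses of the Gray constraints gives natural endomorphisms of the threefold tensor product and of the identity. These are homotopic to identities by Lemma A.2. ∎

## Appendix A. Rigidity

We use the description in [St] of the cells of a strong Steiner complex as tables of non-negative chains.

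**Lemma A.1.** *If $A$ is a strong Steiner complex, then $\tau A$ is gaunt.*

*Proof.* Let $c$ be a non-zero non-negative chain of positive degree. Choose a basis element $b$ of $c$ that is maximal for the strong loop-freeness order. By unitality, some basis element $a$ occurs in $\partial^+b$. If $\partial c=0$, then $a$ also occurs in $\partial^-b'$ for some $b'$ in $c$. Then $b<a<b'$, which is impossible. So $\partial c\ne0$.

If a cell of $\tau A$ is invertible, lift it and its inverse to $A$. Their top chains add up to a non-negative cycle, so both vanish. The cell is thus an identity. ∎

**Lemma A.2.** *Every natural endomorphism of the $n$-fold tensor product $\mathcal C^n\to\mathcal C$ is homotopic to the identity.*

*Proof.* By (F2) we may restrict to $\Theta_3^n$. By (F3) and Lemma A.1, the endomorphism is then an ordinary natural endomorphism of $\tau(\theta_1\otimes\dots\otimes\theta_n)$. Every generating cell comes from a product of globes, so it suffices to treat these.

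We use induction on the total dimension $d$, the case $d=0$ being trivial. All generators except the top one come from smaller products, and so are fixed. If $d\geq4$, they generate the truncation.

If $1\le d\le3$, the top generator goes to a parallel $d$-cell. The top chain of this cell is a multiple of the generator with the same non-zero boundary. So the multiple is 1, and the generator is fixed. ∎

## References

[AM] D. Ara and G. Maltsiniotis, *Joint et tranches pour les ∞-catégories strictes*, Mém. Soc. Math. Fr. 165 (2020).

[BS] C. Barwick and C. Schommer-Pries, *On the unicity of the theory of higher categories*, J. Amer. Math. Soc. 34 (2021).

[BG] J. Bourke and N. Gurski, *A cocategorical obstruction to tensor products of Gray-categories*, Theory Appl. Categ. 30 (2015).

[BL1] J. Bourke and G. Lobbia, *A skew approach to enrichment for Gray-categories*, Adv. Math. 434 (2023); corrected version arXiv:2212.12358.

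[BL2] J. Bourke and G. Lobbia, *The symmetric skew monoidal structure of Gray-categories*, arXiv:2610.31410.

[BL3] J. Bourke and G. Lobbia, *Semi-strict 4-categories as enriched categories*, arXiv:2610.31448.

[Cb] A. Campbell, *A convenient model category for bicategories*, arXiv:2606.03200.

[Cp] T. Campion, *The Gray tensor product of (∞,n)-categories*, arXiv:2311.00205.

[CM] T. Campion and Y. Maehara, *A model-independent Gray tensor product for (∞,2)-categories*, arXiv:2304.05965.

[Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.

[Cr] S. Crans, *A tensor product for Gray-categories*, Theory Appl. Categ. 5 (1999).

[Ga] R. Garner, *Homomorphisms of higher categories*, Adv. Math. 224 (2010).

[Go] B. Gohla, *Mapping spaces of Gray-categories*, Theory Appl. Categ. 29 (2014), 100–187; arXiv:1212.0496.

[GPS] R. Gordon, A. J. Power and R. Street, *Coherence for tricategories*, Mem. Amer. Math. Soc. 117 (1995).

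[HLOR] A. Hadzihasanovic, F. Loubaton, V. Ozornova and M. Rovelli, *A model for the coherent walking ω-equivalence*, arXiv:2404.14509.

[Ha] R. Haugseng, *Rectification of enriched ∞-categories*, Algebr. Geom. Topol. 15 (2015).

[La1] S. Lack, *A Quillen model structure for 2-categories*, K-Theory 26 (2002), with the correction in *A Quillen model structure for bicategories*, K-Theory 33 (2004).

[La2] S. Lack, *A Quillen model structure for Gray-categories*, J. K-Theory 8 (2011).

[Re] C. Rezk, *A cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010).

[Sta] J. Stallings, *On torsion-free groups with infinitely many ends*, Ann. of Math. 88 (1968).

[St] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004).

[Sw] R. Swan, *Groups of cohomological dimension one*, J. Algebra 12 (1969).
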